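\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\Large\sc Exact zero modes of scalar-Maxwell theory at the null boundary and their free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a null foliation, the symplectic matrix of constraints has zero modes that shift the radiative fields. For a massless scalar coupled to the photon through the Pontryagin density, their generators are known to second order in the coupling, and their algebra has been reported to be Abelian. We construct the zero modes, generators and charges at finite coupling, for any sigma model coupled to any number of Maxwell fields, and prove that the transformations close if and only if the theory is free. For the Pontryagin coupling, we determine the algebra that they generate. On each light ray it is the free Lie algebra on three generators, and the known Abelian algebra is its quotient by all commutators. The transformations shift independently all coefficients in the $1/r$ expansions of the scalar and the angular gauge field, with a single exception. As a consequence, only one of the infinitely many Newman-Penrose constants of the free fields survives the interaction.
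\end{abstract}

\tableofcontents

\section{Introduction}

When a massless field is evolved in retarded time, its momentum is fixed by its derivative along the light rays. The Poisson brackets of the resulting constraints form a differential operator with a nontrivial kernel, and this kernel acts on the data at null infinity.

Gonz\'alez, Labrin and Miskovic used these zero modes to obtain boundary shift transformations and charges in gauge theories \cite{GLM1}. In \cite{GLM2}, they considered a scalar coupled to the Pontryagin density. They wrote the zero modes as a formal ordered exponential, computed the generators through second order in the coupling, and concluded that the scalar and Maxwell sectors decouple asymptotically. The method was later put in a general form in \cite{DMMV1}, where the shift algebra is shown to be Abelian under the assumption that the zero modes do not depend on the fields they shift.

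Here we remove both the weak-coupling expansion and this assumption. We work with the action
\begin{equation}
I=\int\diff^4x\left(-\frac{\sqrt{\mathfrak g}}{2}\,G_{ij}\,\partial_\mu\phi^i\partial^\mu\phi^j-\frac{\sqrt{\mathfrak g}}{4}\,\cI_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\Sigma\mu\nu}+\frac18\,\cR_{\Lambda\Sigma}\,\epsilon^{\mu\nu\alpha\beta}F^\Lambda_{\mu\nu}F^\Sigma_{\alpha\beta}\right),\label{action}
\end{equation}
where $G(\phi)$ is a Riemannian metric on a connected target, $\cI(\phi)$ and $\cR(\phi)$ are symmetric, and $\cI>0$. The theory of \cite{GLM2}, which we call the axion model, has one scalar and one photon, with
\begin{equation}
G=1\,,\qquad \cI=\frac{1}{e^2}\,,\qquad \cR=\frac{\theta\phi}{e^2}\,.\label{axion}
\end{equation}

For the general theory, we find the generators and charges exactly. We then show that the transformations close only when $G$ is flat and $\cI$, $\cR$ are constant.

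Our main result identifies what they generate in the axion model. For every $\theta\neq0$, the three shifts on a light ray obey no relations except antisymmetry and the Jacobi identity. Their commutators are invisible in the leading fields, but they couple the scalar to the photon at every subleading order. We find the orbits of this algebra at all orders in $1/r$, and use them to classify the quantities that are constant along null infinity.

Section \ref{Formalism} contains the construction of the generators, and Section \ref{Closure} the closure criterion. The axion model is treated in Section \ref{Axion}. Section \ref{Discussion} compares the results with earlier work and states their limits. The two longer proofs are in Appendices \ref{Free} and \ref{Rank}.

\section{Exact zero modes in canonical formalism}
\label{Formalism}

\subsection{Setup and notation}

The background is
\begin{equation}
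\mathfrak g_{\mu\nu}\diff x^\mu\diff x^\nu=-\diff u^2-2\,\diff u\,\diff r+r^2\gamma_{AB}\,\diff y^A\diff y^B\,,
\end{equation}
and $\epsilon^{urAB}=\sqrt\gamma\,\varepsilon^{AB}$, where $\varepsilon^{AB}$ is the area tensor of the unit sphere. Past cones are obtained by $u\to-u$, $\cR\to-\cR$. We write $s=1/r$ and take the fields to be smooth in $s$ up to $s=0$, with
\begin{equation}
\begin{gathered}
\phi^i=\phi^i_\infty+s\,\phi^i_{(1)}+s^2\phi^i_{(2)}+\cdots,\qquad A_A=A_{(0)A}+sA_{(1)A}+\cdots,\\
A_u=\mathcal O(s)\,,\qquad A_r=\mathcal O(s^2)\,.
\end{gathered}\label{fall}
\end{equation}
The point $\phi_\infty$ is fixed. As in \cite{DMMV2}, the transformations act on the punctured cone $r>0$, because even the free zero modes are singular at the vertex.

\subsection{Generators and charges}

\paragraph{Constraints.}

Define $\sigma^{AB}_{\Lambda\Sigma}=\cI_{\Lambda\Sigma}\gamma^{AB}-\cR_{\Lambda\Sigma}\varepsilon^{AB}$. The momenta of $\phi^i$ and $A^\Lambda_A$ are $r^2\sqrt\gamma\,G_{ij}\partial_r\phi^j$ and $\sqrt\gamma\,\sigma^{AB}_{\Lambda\Sigma}F^\Sigma_{rB}$. We collect the fields in $z^a=(\phi^i,A^\Lambda_A)$ and set $z'^a=(\partial_r\phi^i,F^\Lambda_{rA})$. In addition to $\pi^u_\Lambda\approx0$ and the Gauss law, we then have
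\begin{equation}
\chi_a=\pi_a-\sqrt\gamma\,E_{ab}\,z'^b\approx0\,,\qquad E=\mathrm{diag}\,(r^2G,\sigma)\,.
\end{equation}
The symmetric part $h$ of $E$ is positive definite, and its antisymmetric part $b$ has no explicit $r$-dependence.

\paragraph{Symplectic matrix.}

Let $\chi[V]=\int\diff^3x\,V^a\chi_a$. One radial integration by parts gives $\{\chi_a,\chi[V]\}\approx-2\sqrt\gamma\,h_{ab}(DV)^b$, where
\begin{equation}
2h_{ab}(DV)^b=2h_{ab}\,\partial_rV^b+(\partial_rh_{ab})V^b+\left(\partial_bE_{ca}+\partial_cE_{ab}-\partial_aE_{cb}\right)z'^bV^c,\label{D}
\end{equation}
and $\partial_rh$ is taken at fixed $z$. The last parenthesis equals $2\Gamma_{a,bc}+H_{abc}$, where $\Gamma$ is the Christoffel symbol of $h$ and $H=\diff b$ is totally antisymmetric. This is an $r$-dependent version of the connection with skew torsion that Mokhov found in the symplectic structures of two-dimensional sigma models \cite{Mokhov}. It preserves the metric,
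\begin{equation}
\frac{\diff}{\diff r}\,h(V_1,V_2)=h(DV_1,V_2)+h(V_1,DV_2)\,.\label{metric}
\end{equation}

In terms of $W^i=rV^i$ and $\mathbf W=(V^\Lambda_A)$, the equation $DV=0$ reads
\begin{align}
2G_{ij}\nabla_sW^j&=s\,\mathbf W\cdot\partial_i\sigma\,\mathbf F\,,\label{Ws}\\
2\,\cI\,\partial_s\mathbf W&=-\partial_s\phi^i\,\partial_i\sigma^T\,\mathbf W-sW^i\,\partial_i\sigma\,\mathbf F\,.\label{Wv}
\end{align}
Here $\mathbf F=(F^\Lambda_{sA})$, and $\nabla_s$ is the Levi-Civita derivative of $G$ along the ray. This is a linear system with smooth coefficients on $0\le s<\infty$. Each boundary value $v=(\xi^i(y),\eta^\Lambda_A(y))$ therefore determines exactly one zero mode on the punctured cone. By \eqref{metric},
\begin{equation}
G_{ij}W^iW^j+\mathbf W\cdot\cI\,\mathbf W\quad\text{is constant on each ray.}\label{norm}
\end{equation}

\paragraph{Transformations.}

For such a mode, $\chi[V]$ commutes weakly with $\chi_a$. It commutes with the other constraints because it is gauge invariant. It generates
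\begin{equation}
\delta_vz^a=V^a\,,\qquad\delta_vA_r^\Lambda=0\,,\qquad\delta_v\pi^r_\Sigma=\partial_B\big(\sqrt\gamma\,V^\Lambda_A\sigma^{AB}_{\Lambda\Sigma}\big)\,.\label{transf}
\end{equation}
The parameter $v$ is field independent, and $\delta_v$ acts as a derivation on functionals of the fields.

\paragraph{Charges.}

On $r\geq r_0$, the variation of $\chi[V]$ contains the surface term $-\big[\oint\diff^2y\sqrt\gamma\,V^aE_{ab}\,\delta z^b\big]^\infty_{r_0}$. The variation of $V$ multiplies a constraint and does not contribute. The term at infinity is integrable, and the Regge-Teitelboim prescription \cite{RT} gives, at any coupling,
\begin{equation}
Q_K[\xi]=\oint\diff^2y\sqrt\gamma\,G_{ij}(\phi_\infty)\,\xi^i\phi^j_{(1)}\,,\qquad
Q_S[\eta]=\oint\diff^2y\sqrt\gamma\;\eta\cdot\sigma(\phi_\infty)A_{(0)}\,.\label{charges}
\end{equation}
If the fields and their variations are regular at the vertex, then \eqref{norm} bounds $rV^i$ and $V_A$, while $\delta A_A=\mathcal O(r)$. The inner term is then $\mathcal O(r_0)$ and drops out.

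For the gauge charge $Q[\alpha]=-\oint\diff^2y\,\alpha^\Lambda\pi^r_\Lambda$, with $\delta_\alpha A=-\diff\alpha$, eq.~\eqref{transf} gives the central term
\begin{equation}
\delta_\eta Q[\alpha]=-\delta_\alpha Q_S[\eta]=\oint\diff^2y\sqrt\gamma\;\tilde\eta^A_\Lambda\,\partial_A\alpha^\Lambda\,,\qquad\tilde\eta=\sigma(\phi_\infty)^T\eta\,.
\end{equation}
Since $\cI>0$, the map $\eta\mapsto\tilde\eta$ is invertible. The central terms at all values of the couplings are thus equivalent. For \eqref{axion}, we recover the charges and the central term of \cite{GLM2}.

\section{Closure of the transformations}
\label{Closure}

The commutator of two transformations acts on $z$ as $Z=\delta_1V_2-\delta_2V_1$. Up to surface terms,
\begin{equation}
\{\chi[V_1],\chi[V_2]\}=-\chi[Z]\,.
\end{equation}
This vanishes weakly, as was checked to second order in \cite{GLM2}. Closure requires more, namely that $Z$ be a zero mode, possibly with a field-dependent parameter. Dirac's argument for closure does not apply, because it needs differentiable generators, and a variation along a zero mode produces an inner surface term. Moreover, $V(r)$ depends only on the fields at radii $\geq r$, so no choice of inner boundary term can change $Z$.

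\paragraph{Gauge couplings.}

Take a point with $s>0$ at which $\partial_s\phi=0$ and $\mathbf F=0$. Every zero mode has $\partial_sW=0$ there, so that $\delta_1(\partial_s\phi^i)=W_1^i$ and $\delta_1\mathbf F=0$. Choose $W_1$ purely scalar and $W_2$ purely vectorial at this point. Varying \eqref{Wv} and antisymmetrizing, we obtain for the vector part of $Z$
\begin{equation}
2\,\cI\,\partial_s\mathbf Z=-W_1^i\,\partial_i\sigma^T\,\mathbf W_2\,.
\end{equation}
If $Z$ is a zero mode, the left side vanishes. The values of $\phi$, $W_1^i$ and $\mathbf W_2$ at the point are arbitrary, because the target is connected and radial transport is invertible. Hence $\sigma$ is constant.

\paragraph{Scalar couplings.}

For constant $\sigma$, we have $\mathbf W=\eta$ and $\nabla_sW^i=0$. Commuting a covariant variation with $\nabla_s$ and using the Bianchi identity for the curvature $R$ of $G$, we find for the scalar part
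\begin{equation}
\nabla_s(rZ)=s\left[R(\partial_s\phi,W_1)W_2-R(\partial_s\phi,W_2)W_1\right]=-s\,R(W_1,W_2)\,\partial_s\phi\,.
\end{equation}
Closure therefore forces $R=0$. Conversely, if $R=0$, then $rZ$ is parallel and vanishes at $s=0$, so $Z=0$.

We conclude that \emph{the zero-mode transformations of \eqref{action} close if and only if $G$ is flat and $\cI$, $\cR$ are constant, in which case they commute.}

\section{Electromagnetism coupled to the axion}
\label{Axion}

We now specialize to \eqref{axion} with $\phi_\infty=0$, and remove $A_r$ by a gauge transformation that vanishes at infinity. On each ray, the fields form a three-vector
\begin{equation}
q=(\psi,a)=(r\phi,\,A_A/e)=q_0+sq_1+s^2q_2+\cdots.
\end{equation}
We use an oriented orthonormal basis, with $e_0$ along $\psi$ and $e_1,e_2$ tangent to the sphere. We write $\Pi=e_0e_0^T$, $\hat c\,x=c\times x$, $J=\hat e_0$ and $g=\theta/2$.

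\paragraph{Zero modes.}

With $W=\delta_vq$ and $v=(\xi,\eta/e)$, eqs.~\eqref{Ws} and \eqref{Wv} become
\begin{equation}
\partial_sW=g\,w\times W\,,\qquad w=(\partial_s\phi,\,s\,\partial_sa)=(s\partial_s+\Pi)\,q\,.\label{rot}
\end{equation}
Thus $W=Uv$, where $U\in\mathrm{SO}(3)$ solves $\partial_sU=g\hat wU$ with $U(0)=1$. Since $U$ has unit norm, iteration up to order $\theta^n$ leaves a remainder bounded by $\big(|g|\int_0^s|w|\big)^{n+1}/(n+1)!$. The weak-coupling series of \cite{GLM2} therefore converges for all $\theta$ and all $r>0$.

\paragraph{Commutators.}

Introduce the matrix path
\begin{equation}
\diff M=s\,U^{-1}\diff U+U^{-1}\Pi\,U\,\diff s\,,\qquad M(0)=0\,,\label{M}
\end{equation}
which satisfies $\tr M=s$. We have $\delta_vw=U(\partial_sM)v$, and any variation obeys $\partial_s(U^{-1}\delta U)=gU^{-1}\widehat{\delta w}\,U$. It follows that
\begin{equation}
\delta_vq=Uv\,,\qquad\delta_vU=g\,U\widehat{Mv}\,,\qquad\delta_v\,\diff M=g\left(s\,\widehat{\diff M\,v}+[\diff M,\widehat{Mv}\,]\right).\label{system}
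\end{equation}
Using $Mv_1\times v_2+v_1\times Mv_2=(\tr M-M^T)(v_1\times v_2)$, we get the exact commutator
\begin{equation}
[\delta_{v_1},\delta_{v_2}]\,q=g\,U\,(s-M^T)(v_1\times v_2)\,.
\end{equation}
Because $M=s\Pi+\mathcal O(s^2)$, this gives in particular
\begin{equation}
[\delta_\xi,\delta_\eta]A_A=-\frac{\theta}{2r}\,\xi\,\varepsilon_A{}^B\eta_B+\mathcal O(r^{-2})\,.\label{first}
\end{equation}
The scalar and photon shifts fail to commute already at first order in $\theta$, even in the vacuum.

\paragraph{Algebra of transformations.}

Let $L=\bigoplus_{n\geq1}L_n$ be the free Lie algebra on $\R^3$, graded by the number of generators in a bracket. In Appendix \ref{Free} we prove our main result:

\begin{quote}
\emph{For every $\theta\neq0$, the homomorphism from $L$ to the transformations of the fields on a light ray, defined by $v\mapsto\delta_v$, is injective.}
\end{quote}

The number of independent transformations per ray at level $n$ is then given by Witt's formula, with $\mu$ the M\"obius function,
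\begin{equation}
\dim L_n=\frac1n\sum_{d|n}\mu(d)\,3^{n/d}=3,\ 3,\ 8,\ 18,\ 48,\ \dots
\end{equation}
There are no angular derivatives in \eqref{rot}, so commutators are computed ray by ray, and the data on any one ray can be chosen freely. By a partition of unity, the full algebra is $\bigoplus_n\Gamma\big(L_n(\R\oplus T^*\mathbb S^2)\big)$, where $\Gamma$ denotes smooth sections and the bracket is pointwise.

All levels $n\geq2$ leave $q_0$ and the charges \eqref{charges} unchanged. The quotient by these levels is the Abelian shift algebra of \cite{GLM2,DMMV1}.

\paragraph{Subleading shifts.}

Assign weight $n+1$ to $q_n=(\psi_n,a_n)$. Expanding \eqref{rot} gives
\begin{equation}
(n+1)\,\delta_vq_{n+1}=g\sum_{j=0}^n\big[(j+\Pi)q_j\big]\times\delta_vq_{n-j}\,,\qquad\delta_vq_0=v\,.\label{rec}
\end{equation}
By induction, $\delta_vq_n$ is a polynomial of weight $n$, so $\delta_v$ lowers the weight by one. An element of $L_{n+1}$ thus leaves $q_0,\dots,q_{n-1}$ fixed and shifts $q_n$ by a field-independent vector. Let $\mathcal S_n\subset\R^3$ be the space of these vectors. The case $n=0$ of \eqref{rec} shows that $\psi_1=\phi_{(2)}$ is invariant. In Appendix \ref{Rank} we prove that there is no other restriction when $\theta\neq0$,
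\begin{equation}
\mathcal S_1=e_0^\perp\,,\qquad\mathcal S_n=\R^3\quad\text{for all }n\neq1\,.\label{span}
\end{equation}

This also determines the finite transformations. On the truncation $(q_0,\dots,q_N)$ the algebra is nilpotent, and its flows are complete because \eqref{rec} is triangular. By the Baker-Campbell-Hausdorff formula, a nested group commutator of $n+1$ flows fixes the coefficients below $q_n$ and shifts $q_n$ by the corresponding vector of $\mathcal S_n$. Using local frames and a partition of unity, a finite product of such commutators produces any smooth $\mathcal S_n$-valued shift. We can then adjust $q_0,q_1,\dots,q_N$ in turn. Hence, \emph{for every $N\geq1$, two sets of smooth coefficients $(q_0,\dots,q_N)$ are related by finitely many zero-mode flows if and only if they have the same $\phi_{(2)}(y)$.}

\subsection{Conserved quantities at null infinity}

The zero modes describe how radiation enters the field equations, so the last result restricts the conservation laws of the four-dimensional theory.

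\paragraph{Equations of motion.}

Let $a_u=A_u/e$, $B=\varepsilon^{AB}\nabla_Aa_B$ and $\mathcal E=r^2F_{ur}/e=\partial_sa_u$. The radial momentum is $\pi^r=\sqrt\gamma\,p/e$, with $p=\mathcal E+\theta\phi B$. With a dot for $\partial_u$ and a prime for $\partial_r$, the Lagrangian divided by $\sqrt\gamma$ is
\begin{multline}
r^2\dot\phi\,\phi'-\tfrac12\left(r^2\phi'^2+|\nabla\phi|^2+|a'|^2\right)+(\dot a-\nabla a_u)\cdot(1+\theta\phi J)\,a'\\
+r^{-2}\left(\tfrac12\mathcal E^2-\tfrac12B^2+\theta\phi\,\mathcal EB\right).
\end{multline}
Varying $a_u$, $\phi$ and $a$ gives
\begin{equation}
\partial_sp=-\nabla\cdot\big[(1+\theta\phi J)\,\partial_sa\big]\,,\qquad\partial_s\dot q-g\,w\times\dot q=(S_\psi,S_a)\,,\label{eom}
\end{equation}
where
\begin{align}
S_\psi&=-\tfrac12\partial_s(s^2\partial_s\psi)-\tfrac12\nabla^2\psi-gs\left(\mathcal EB+\nabla a_u\cdot J\partial_sa\right),\notag\\
S_a&=-\tfrac12\partial_s(s^2\partial_sa)+\tfrac12\left(\nabla\mathcal E-J\nabla B\right)+gJ\left(\mathcal E\,\nabla\phi-\partial_s\phi\,\nabla a_u\right).
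\end{align}
Given \eqref{eom}, the gauge identity makes the equation for $A_r$ independent of $r$. It reduces to its leading term, $\dot p_0=\nabla\cdot\dot a_0$.

The coefficient of $s^n$ in the sources is a polynomial in $q_0,\dots,q_n,p_0$ and their angular derivatives. The data $d=(q_0,\dots,q_N,p_0)$ therefore obey a closed triangular system,
\begin{equation}
\dot q=\delta_vq+\mathcal D(q,p_0)\,,\qquad v=\dot q_0\,,\label{hier}
\end{equation}
where $\mathcal D$ is the solution for $\dot q$ that vanishes at $s=0$. The radiation $v(u,y)$ is arbitrary. Since $\dot\psi_1=-\frac12\nabla^2\psi_0$, there are two evident constants,
\begin{equation}
\kappa(y)=p_0-\nabla\cdot a_0\,,\qquad\nu=\oint\diff^2y\sqrt\gamma\,\phi_{(2)}\,.
\end{equation}
The first is, up to normalization, the function $k(y)$ of \cite{GLM2}. The second is the lowest scalar Newman-Penrose constant.

\paragraph{Classification.}

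Let $\theta\neq0$ and $N\geq1$. Suppose that $\mathcal F(u,d)$ is continuous, with the $C^\infty$ topology on the data, and constant along every solution of \eqref{hier}. It may be nonlinear and nonlocal on the sphere. Take two sets of data $d$, $\bar d$ with the same $\kappa$ and $\nu$, and times $u_1<u_2$.

The difference of their coefficients $\psi_1$ has zero mean, so it lies in the range of $\nabla^2$. Starting from $d$ at $u_1$, we can thus choose radiation, vanishing near $u_2$, that brings $\psi_1$ to its value in $\bar d$. By the result on finite transformations, there is then a smooth $v(t,y)$, supported in $0<t<1$, whose zero-mode flow leads to $\bar d$.

Continue the solution with $\dot q_0=\epsilon^{-1}v\big((u-u_2)/\epsilon,y\big)$. In the time $t$, eq.~\eqref{hier} becomes $\partial_tq=\delta_vq+\epsilon\mathcal D$, with $p_0=\kappa+\nabla\cdot a_0$. It is solved by successive quadratures, so the final data are polynomial in $\epsilon$, with smooth coefficients, and tend to $\bar d$ as $\epsilon\to0$. By continuity, $\mathcal F(u_1,d)=\mathcal F(u_2,\bar d)$. Since the times are arbitrary, \emph{every such conserved quantity is a function of $\kappa$ and $\nu$ alone.}

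At $\theta=0$, by contrast, the $\ell=n$ harmonics of $q_{n+1}$ are conserved for every $n$ \cite{NP}. The six lowest electromagnetic constants even survive the coupling to gravity \cite{ENP}. None of the electromagnetic ones survives the axion coupling, whatever nonlinear corrections are added to it.

\section{Discussion}
\label{Discussion}

We have obtained the zero-mode generators of scalar-vector theories at finite coupling. The leading charges agree with \cite{GLM2}, but the decoupling found there does not extend beyond leading order. The hypothesis behind the Abelian algebra of \cite{DMMV1} is $\delta_vU=0$. In the axion model it fails by \eqref{system}, and the algebra of transformations is free.

Other non-Abelian structures are known in this model. In \cite{BDGGP}, the charge of the constant axion shift and an electric charge commute into a magnetic charge. Those charges differ from the generators studied here, which keep $\phi_\infty$ fixed. Our lowest commutator \eqref{first} comes from the vertex that corrects the subleading soft photon theorem \cite{EJN,LM}. The asymptotic symmetries of such couplings at spatial infinity were analyzed in \cite{FHM}.

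The relation between conservation laws and the freedom to connect data along a null hypersurface was established for linear waves by Aretakis \cite{Aretakis}. Czimek and Rodnianski \cite{CR} used nonlinear effects of rapidly varying data to remove linear obstructions in gravity. The classification in Section \ref{Axion} uses both ideas, with \eqref{span} supplying the control at all orders.

The analysis is classical and excludes logarithms in $r$. The conservation laws refer to the formal expansion at null infinity, as the Newman-Penrose ones do. The free algebra is an algebra of transformations, and we do not claim that its higher levels are canonical or have surface charges.

Finally, we have proved freeness and \eqref{span} only for the axion model, and the latter does depend on the interaction. For $G=1$, $\cI=\exp(\lambda\phi)$ and $\cR=0$, the order $s$ of \eqref{Wv} shows that $4A_{(2)}+\lambda(\phi_{(1)}A_{(1)}+2\phi_{(2)}A_{(0)})$ is a further invariant. Which couplings admit such invariants remains open.

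\appendix

\section{Absence of relations}
\label{Free}

We set $g=1$ by rescaling $q$. The strategy is to construct operators that turn any relation into a shorter one, and then to show that a shortest relation cannot exist.

\paragraph{Independence of iterated integrals.}

Let $\mathrm{Sh}$ be the span of the iterated integrals \cite{Chen} of the entries of $\diff M$, including constants, along an arbitrary piecewise smooth matrix path starting at zero. It is closed under products. Call a path physical if it has the form \eqref{M} on some interval $[0,s]$. Any smooth $U(s)$ that equals $1$ near $s=0$ gives a physical path, since \eqref{rot} can then be solved for $w$ and $q$.

We claim that an element $F\in\mathrm{Sh}$ that vanishes on physical paths has zero coefficients. Letting $s\to0$ removes its constant term, so $F=\int\tr(\mathcal G^T\diff M)$, where the entries of $\mathcal G$ are shorter integrals. By continuity, $F$ also vanishes on the limiting paths in which $U$ is turned at fixed $s>0$.

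Extend a physical path by the turn $U\to U\exp(t\hat c)$, with $|c|=1$, and then continue it in $s$ with an arbitrary initial velocity $U^{-1}\partial_sU=\hat d$. Differentiating $F$ at the start of this continuation gives
\begin{equation}
\tr\Big[\mathcal G(t)^T\big(s\,\hat d+n(t)\,n(t)^T\big)\Big]=0\,,\qquad n(t)=\exp(-t\hat c)\,U^{-1}e_0\,.
\end{equation}
Since $d$ is arbitrary, $\mathcal G(t)$ is symmetric and $n(t)^T\mathcal G(t)\,n(t)=0$. During the turn, $M$ moves along the straight line $M+ts\hat c$, so $\mathcal G(t)$ is a polynomial, whereas $n(t)$ is periodic. The polynomial $t'\mapsto n(t)^T\mathcal G(t')\,n(t)$ thus vanishes on $t+2\pi\mathbb Z$, and hence at $t'=0$. As $c$ and $t$ vary, $n(t)$ covers the unit sphere, so $\mathcal G(0)=0$. Therefore $\mathcal G$ vanishes on physical paths, and the claim follows by induction on the length of the integrals.

Now let $\mathcal A$ be the tensor product of $\mathrm{Sh}$ with the polynomial functions of independent variables $(U,q)\in\mathrm{SO}(3)\times\R^3$. With $s=\tr M$, eqs.~\eqref{system} define derivations $X_v$ of $\mathcal A$. Let $\pi$ be the homomorphism on $L$ with $\pi(v)=X_v$.

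Each $\pi(T)$ preserves $\mathrm{Sh}$, and the entries of $U^{-1}\pi(T)q$ and $U^{-1}\pi(T)U$ lie in $\mathrm{Sh}$. If $T$ acts trivially on the fields, then these entries and all of $\pi(T)\,\mathrm{Sh}$ vanish on physical paths. By the claim, $\pi(T)=0$. It therefore suffices to prove $\ker\pi=0$.

\paragraph{Lowering operators.}

Let $\rho_c$ be the change of frame $\delta U=U\hat c$, $\delta M=[M,\hat c]$, $\delta q=0$. For a traceless matrix $\tau$, let $\iota_\tau$ be the derivative at $\epsilon=0$ of the operation that places a straight segment $\epsilon\tau$ at the beginning of the path, keeping $U$ and $q$ fixed. These derivations of $\mathcal A$ obey
\begin{equation}
[\rho_c,\rho_d]=\rho_{c\times d}\,,\qquad[\rho_c,X_v]=X_{c\times v}\,,\qquad[\iota_\tau,X_v]=\rho_{\tau v}\,.\label{local}
\end{equation}
The first two relations express the rotational covariance of \eqref{system}. For the third, note that the new segment leaves $s$ unchanged and replaces $Mv$ by $Mv+\epsilon\tau v$ in \eqref{system}, while its own variation is $\mathcal O(\epsilon^2)$.

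Grade $\mathcal A$ by the length of the integrals, giving $U$ degree $0$ and $q$ degree $-1$. Then $X$, $\rho$ and $\iota$ have degrees $1$, $0$ and $-1$. In particular, $\ker\pi$ is graded, and it contains no nonzero element of $L_1$.

We divide the Lie algebra generated by $X$, $\rho$, $\iota$ by its largest graded ideal contained in negative degrees. This does not affect $\pi(L)$. In the quotient, an element of negative degree that commutes with all $X_v$ is zero. Indeed, by \eqref{local}, it and its iterated brackets with $\rho$ and $\iota$ span an ideal in negative degrees. As in the standard theory of graded Lie algebras \cite{Kac68}, such elements are thus determined by their brackets with the $X_v$.

For a homogeneous polynomial map $b:\R^3\to\R^3$ of degree $d$, let $Y[b]$ denote the element of degree $-d$, if it exists, defined recursively by
\begin{equation}
Y[b]=\rho_b\quad(d=0)\,,\qquad[Y[b],X_v]=Y[\partial_vb]\quad(d\geq1)\,.
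\end{equation}
For traceless $\tau$, we have $Y[\tau x]=\iota_\tau$. Let $k_1,k_2,k_3$ be any oriented orthonormal basis, with coordinates $x_i$, and let $\ell=x_2\partial_1-x_1\partial_2$. Whenever the left sides exist,
\begin{align}
\big[Y[x_1^pk_2],Y[x_2^mk_1]\big]&=-Y[x_1^px_2^m\,k_3]\,,\label{i}\\
\big[\rho_{k_3},Y[f(x_1,x_2)\,k_3]\big]&=Y[(\ell f)\,k_3]\,,\label{ii}\\
\big[Y[x_1k_3],Y[x_2k_3]\big]&=-\tfrac12\,Y[(x_1^2+x_2^2)\,k_3]\,.\label{iii}
\end{align}
The first two follow by induction on the degree, after taking the bracket with $X_v$. In \eqref{i} with $p=0<m$, one uses that $X_{k_2\times v}$ commutes with $Y[x_2^mk_1]$, and likewise for $m=0<p$. In \eqref{ii}, one uses $\partial_v\ell=\ell\,\partial_v-\partial_{k_3\times v}$. Finally, by \eqref{ii}, the bracket of the left side of \eqref{iii} with $X_v$ is $-Y[(v_1x_1+v_2x_2)k_3]$, as required.

It follows that $Y[x_1^dk_3]$ exists for every $d$ and every basis. This is clear for $d\leq1$. For $d=2$, the three identities supply $x_1x_2$, $x_2^2-x_1^2$ and $x_1^2+x_2^2$. For $d\geq3$, the induction hypothesis and \eqref{i} supply $x_1^{d-1}x_2$ and $x_1^{d-2}x_2^2$, and we use \eqref{ii} with
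\begin{equation}
x_1^d=(d-1)\,x_1^{d-2}x_2^2-\ell\,(x_1^{d-1}x_2)\,.
\end{equation}
In particular, for $c\perp e_0$, the elements $Y_p=Y[(e_0\cdot x)^pc/p!]$ exist and satisfy
\begin{equation}
Y_0=\rho_c\,,\qquad[Y_p,X_{e_0}]=Y_{p-1}\,,\qquad[Y_p,X_{e_A}]=0\qquad(p\geq1,\ A=1,2)\,.\label{Yp}
\end{equation}

\paragraph{A shortest relation.}

By Lazard's elimination theorem \cite{Reutenauer}, $L=\R e_0\oplus\mathcal J$, where the ideal $\mathcal J$ is the free Lie algebra on $m_{jA}=(\ad e_0)^je_A$, $j\geq0$. From now on, length means the number of factors $m_{jA}$. We have $\ker\pi\subset\mathcal J$.

Continue the recursion $Y_{p-1}=[Y_p,X_{e_0}]$ to $p\leq0$. Then $Y_{-1}=X_{c\times e_0},Y_{-2},\dots$ are images under $\pi$ of elements of length one. The Leibniz rule gives
\begin{equation}
[Y_p,\pi(m_{jA})]=\sum_{i=0}^j\binom ji(\ad X_{e_0})^{j-i}\,[Y_{p-i},X_{e_A}]\,.
\end{equation}
Fix $B$ and choose $c$ such that $c\times e_A=\delta_{AB}e_0$. The terms with $i<p$ vanish by \eqref{Yp}, and the term $i=p$ survives only for $j=p$. The right side is therefore $\pi(D_{pB}\,m_{jA})$, where
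\begin{equation}
D_{pB}\,m_{jA}=\delta_{pj}\,\delta_{AB}\,e_0+(\text{terms of length two})\,.
\end{equation}
Extend $D_{pB}$ to a derivation $\mathcal J\to L$. Then $\pi(D_{pB}T)=[Y_p,\pi(T)]$, so $D_{pB}$ preserves $\ker\pi$. Its part that lowers the length is the derivation $\partial_{pB}$, which replaces $m_{pB}$ by $e_0$.

Suppose that $\ker\pi\neq0$. Choose an element of it whose shortest nonzero component $\bar T$ has the least possible length $k$. Minimality implies
\begin{equation}
\partial_{pB}\bar T=0\qquad\text{for all }p\geq0\,,\ B=1,2\,.\label{killed}
\end{equation}
For $k=1$, this already gives $\bar T=0$, a contradiction.

For $k\geq2$, we use the following result \cite[Theorem 1.2 and Proposition 9.11]{Kac}. To a symmetric matrix $(C_{ij})$ one associates a Lie algebra generated by a Cartan subalgebra and by $E_i$, $F_i$, with $[E_i,F_j]=\delta_{ij}H_i$, $[H_i,E_j]=C_{ij}E_j$, $[H_i,F_j]=-C_{ij}F_j$, and no Serre relations. The $E_i$ generate a free subalgebra $\mathfrak n$. The largest ideal of the whole algebra contained in $\mathfrak n$ is generated by elements whose multidegrees $(n_i)$ satisfy
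\begin{equation}
\sum_in_i\geq2\,,\qquad\sum_{i,j}C_{ij}\,n_in_j=\sum_iC_{ii}\,n_i\,.
\end{equation}
We take $C_{ij}=-\lambda_i\lambda_j$ with $\lambda_1,\dots,\lambda_k>0$. The condition becomes $(\sum n_i\lambda_i)^2=\sum n_i\lambda_i^2$, which is impossible for $\sum n_i\geq2$. The ideal is therefore zero.

Let $\Delta$ be the derivation $E_i\mapsto\lambda_iE_i$. For arbitrary numbers $\beta_{iA}$, define a homomorphism $\Phi:L\to\R\Delta\ltimes\mathfrak n$ by
\begin{equation}
\Phi(e_0)=\Delta\,,\qquad\Phi(m_{jA})=\sum_i\lambda_i^{\,j}\,\beta_{iA}\,E_i\,.
\end{equation}
Let $\partial_i$ be the derivation that replaces $E_i$ by $\Delta$. Then $\partial_i\Phi=\Phi\sum_{j,A}\lambda_i^j\beta_{iA}\partial_{jA}$ on $\mathcal J$, so \eqref{killed} gives $\partial_i\Phi(\bar T)=0$. The same holds for the component $T'$ of $\Phi(\bar T)$ that is linear in each $E_i$.

Since $H_i$ acts on $\mathfrak n$ as $-\lambda_i\Delta$, we have $[F_i,T']=\lambda_i\partial_iT'=0$ for all $i$. Thus $T'$ generates an ideal contained in $\mathfrak n$, and $T'=0$. Expanding $\bar T$ in associative words, the coefficient of $E_1\cdots E_k$ in $T'$ is
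\begin{equation}
\sum\bar T^{\,j_1A_1\cdots j_kA_k}\prod_{i=1}^k\lambda_i^{\,j_i}\beta_{iA_i}\,.
\end{equation}
This polynomial vanishes for all $\lambda_i>0$ and all $\beta_{iA}$, so $\bar T=0$. The contradiction proves $\ker\pi=0$.

\section{Shifts at all orders}
\label{Rank}

We prove \eqref{span} by a second-variation argument of the kind used in geometric control theory \cite{AS}. Again $g=1$. The transformations of $(q_0,\dots,q_N)$ on one ray, with $N\geq1$, integrate to the action of a nilpotent Lie group. Let $O$ be the orbit of the origin. By the weight counting, $T_0O=\bigoplus_{n\le N}\mathcal S_n$. Since $\psi_1$ is invariant, it suffices to show that $O$ has codimension one, which can be checked at any of its points.

Identify $e_0^\perp$ with $\mathbb C$, so that $J=i$. By \eqref{rot}, a flow with a time-dependent parameter solves
\begin{equation}
\partial_s\partial_ta=i\left(\partial_s\phi\,\partial_ta-\partial_t\phi\,\partial_sa\right),\qquad\partial_s\partial_t\psi=s\,\mathrm{Im}\left(\partial_s\bar a\,\partial_ta\right),\qquad\phi=s\psi\,.
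\end{equation}
We start from $q=0$ at $t=0$ and prescribe $\psi_0=t$ and $a_0=\epsilon\sum_{m\geq1}b_mt^m$, with finitely many nonzero complex $b_m$. Then $a=\epsilon a^{[1]}+\mathcal O(\epsilon^3)$ and $\psi=t+\epsilon^2\psi^{[2]}+\mathcal O(\epsilon^4)$. The endpoints at $t=1$ form a curve $x(\epsilon)$ in $O$. Let $\zeta$ be a covector that annihilates $T_{x(0)}O$. It has no $\diff\psi_0$ component, because $\delta_{e_0}=\partial/\partial\psi_0$ at $x(0)$.

\paragraph{First order.}

The equation $\partial_s\partial_ta^{[1]}=i(t\partial_t-s\partial_s)a^{[1]}$ is solved by
\begin{equation}
a^{[1]}=\sum_{m,p}b_m\,c_p(m)\,s^pt^{m+p}\,,\qquad c_p(m)=\frac{(im)^p}{p!\,(m+1)_p}\,,
\end{equation}
where $(m+1)_p=(m+1)\cdots(m+p)$. The rational functions $c_p$ are linearly independent, since each $c_p$ with $p\geq1$ has a pole at $m=-p$ that the earlier ones lack. The map from $b$ to $(a^{[1]}_0,\dots,a^{[1]}_N)$ at $t=1$ is therefore onto $\mathbb C^{N+1}$. Hence $\zeta=\sum_{j=0}^{N-1}\zeta_j\,\diff\psi_{j+1}$.

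\paragraph{Second order.}

Integrating the equation for $\psi$ up to $t=1$ gives $\psi^{[2]}_{j+1}=\sum_{m,n}\bar b_mb_n\,H_j(m,n)$, with
\begin{equation}
H_j=\frac{P_j(m,n)}{2i\,(j+1)(m+n+j)}\,,\qquad P_j=\sum_{p+l=j}(pn-lm)\,\bar c_p(m)\,c_l(n)\,.
\end{equation}
Here $\bar c_p$ is the rational function obtained from $c_p$ by $i\to-i$. For $j\geq1$, on the line $m+n+j=0$, we have
\begin{equation}
pn-lm=-j\,(m+p)\,,\qquad(m+1)_p\,(n+1)_l=(-1)^l(m+p)\,(m+1)_{j-1}\,.
\end{equation}
The binomial theorem then gives
\begin{equation}
P_j(m,-m-j)=-\frac{j\,(ij)^j}{j!\,(m+1)_{j-1}}\neq0\,.\label{residue}
\end{equation}

If $b$ lies in the kernel of the first-order map, then $x'(0)=0$, and $x''(0)$ is tangent to $O$. The Hermitian form $H=\sum_j\zeta_jH_j$ thus vanishes on a complex subspace of finite codimension, so it has finite rank. The rational functions $m\mapsto H(m,n)$, for $n=1,2,\dots$, therefore span a finite-dimensional space and have finitely many poles altogether.

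Suppose that the largest $j$ with $\zeta_j\neq0$ is positive. By \eqref{residue}, $H_j(m,n)$ has a pole at $m=-n-j$ for every $n\geq1$, while all lower $H_{j'}$ are regular there. This gives infinitely many poles, a contradiction. Hence $\zeta$ is a multiple of $\diff\psi_1$, the orbit has codimension one, and \eqref{span} follows.

\end{document}
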